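\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\fix}{\mathop{\mathrm{fix}}\nolimits}

\begin{document}
\title{On finite groups whose generating graph is a cograph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating graph of a group joins two elements when they generate the
group. Lucchini and Nemmi conjectured that a $2$-generated finite group whose
generating graph is a cograph (has no induced $4$-vertex path) must be
solvable. In this paper we prove the conjecture, and so determine all finite
groups whose generating graph is a cograph.

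First we show that, for a non-cyclic group, the property is equivalent to a
condition on a single generating pair. The proof does not use the
classification of finite simple groups, and it also gives the result of twin
reduction on the generating graph of any non-cyclic finite group. Then we turn
to other forbidden subgraphs. We show that every finite graph is an induced
subgraph of the generating graph of every alternating or classical simple
group of large enough degree or dimension. We also show that a second
conjecture of Lucchini and Nemmi, that the generating graph of a non-abelian
simple group contains an induced $5$-cycle, has at most finitely many
exceptions.
\end{abstract}

\section{Introduction}

Many graphs can be built on the elements of a group, among them the power
graph, the enhanced power graph and the commuting graph; see the survey
\cite{Cameron}. The \emph{generating graph} of a group $G$, denoted by
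$\Gamma(G)$, has vertex set $G$, and distinct vertices $x$ and $y$ are joined
if $\langle x,y\rangle=G$. Its complement is the \emph{non-generating graph}.
If $G$ is not $2$-generated then $\Gamma(G)$ has no edges, so we are only
concerned with $2$-generated groups. Groups and graphs are finite throughout,
and $\Phi(G)$ is the Frattini subgroup of $G$.

A \emph{cograph} is a graph with no induced subgraph isomorphic to $P_4$, the
path on four vertices. The class of cographs is closed under taking complements
and induced subgraphs. Cameron \cite{Cameron} asked which groups have a cograph
as their power graph, non-generating graph, and so on. We recall some of the
work on this and related questions.
\begin{itemize}
\item Cameron, Manna and Mehatari \cite{cmm} showed that the power graph fails
to be a cograph exactly when the group contains a certain configuration of two
elements, and applied this to the simple groups.
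\item Bubboloni, Fumagalli and Praeger \cite{bfp} found the simple groups whose
enhanced power graph is a cograph, and Manna \cite{Manna} those for which it is
chordal.
\item Every graph is an induced subgraph of the generating graph of some group
(Cameron \cite{Cameron}).
\item Cameron, Lucchini and Roney-Dougal \cite{clr} studied the equivalence
relation of having the same neighbours in the generating graph.
\item Lucchini and Nemmi \cite{ln1} studied the groups whose generating graph
is a cograph, a chordal graph or a perfect graph.
\end{itemize}

For cographs, Lucchini and Nemmi proved the following.

\begin{theorem}[\cite{ln1}]\label{t:ln}
Let $G$ be a $2$-generated solvable group. Then $\Gamma(G)$ is a cograph if and
only if one of the following holds:
\begin{enumerate}
\item $G$ is cyclic, and $|G|$ has at most two prime divisors;
\item $G/\Phi(G)\cong C_p\times C_p$ for a prime $p$;
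\item $G/\Phi(G)\cong V\rtimes C_q$, where $q$ is prime and $V$ is an
elementary abelian group on which $C_q$ acts faithfully and irreducibly.
\end{enumerate}
\end{theorem}

They conjectured that no non-solvable $2$-generated group has a cograph as its
generating graph. They proved this when the identity is the only isolated
vertex, by an argument which depends on the classification of finite simple
groups. Later they showed that the non-generating graph, with its universal
vertices deleted, is connected unless $G'$ is nilpotent \cite{ln2}. This gives
the conjecture for any group in which the non-isolated vertices of $\Gamma(G)$
induce a connected graph. That they always do so is another conjecture, for
which partial results are given in \cite{ln3}.

Our main result is as follows. Its proof uses none of the results just
mentioned, and does not use the classification.

\begin{theorem}\label{t:main}
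Let $G$ be any $2$-generated finite group. Then $\Gamma(G)$ is a cograph if and
only if $G$ satisfies one of the three conditions of Theorem~\ref{t:ln}. In
particular, if $\Gamma(G)$ is a cograph then $G$ is solvable.
\end{theorem}

The plan of the proof resembles that of \cite[Theorem 3.1]{cmm} and the remark which
follows it. There, a minimal configuration reduces the cograph property to a
condition on two elements. These elements generate the group, so the subgroup
which they share is normal. We too reduce to a condition on two elements. Our
minimal configuration lies in the graph rather than in the subgroup lattice,
since $\Gamma(H)$ need not be an induced subgraph of $\Gamma(G)$ for $H\le G$.
The two elements determine two subgroups, whose intersection turns out to be
normal, and indeed to be $\Phi(G)$. The resulting Theorem~\ref{t:pair} is
stronger than Theorem~\ref{t:main}, since it needs a hypothesis on only one
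edge of the graph.

Finally we consider simple groups. Lucchini and Nemmi \cite{ln1} also
conjectured that the generating graph of a non-abelian simple group contains an
induced $5$-cycle, and so is not perfect. They showed that it is not perfect
for the alternating groups, the groups of Lie type of rank~$1$, and most of the
sporadic groups. We prove the following, this time using the classification.

\begin{theorem}\label{t:simple}
\begin{enumerate}
\item There is an absolute constant $C$ such that every graph on $k$ vertices
is an induced subgraph of $\Gamma(G)$ whenever $G$ is a simple classical group
whose natural module has dimension at least $Ck^2$. The same conclusion holds
for $G=A_n$ if $n$ is large enough in terms of $k$.
\item For any graph $\Lambda$, the complement of the line graph of $\Lambda$ is
an induced subgraph of $\Gamma(G)$ for all but finitely many non-abelian simple
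groups~$G$.
\end{enumerate}
In particular, for all but finitely many non-abelian simple groups $G$, the
graph $\Gamma(G)$ contains an induced $5$-cycle.
\end{theorem}

We close the introduction by noting that this falls short of the full second
conjecture: we have not shown that the finite set of exceptions is empty.

\begin{problem}
Are there any exceptions? More generally, is a $2$-generated group with perfect
generating graph always solvable?
\end{problem}

\section{Twins and cosets}

We write $N(x)$ for the set of neighbours of a vertex $x$. Distinct vertices
$x$ and $y$ are \emph{open twins} if $N(x)=N(y)$, and \emph{closed twins} if
$N(x)\cup\{x\}=N(y)\cup\{y\}$. The one fact about cographs that we need is that
a cograph with at least two vertices contains a pair of open or closed twins
\cite{clb}.

Let $G$ be a non-cyclic $2$-generated group. Then
\[N(x)=\{y\in G:\langle x,y\rangle=G\},\]
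and this set contains neither $1$ nor $x$. Put
\[[x]=\{z\in G:N(z)=N(x)\}.\]
Each class $[x]$ is an independent set, and each neighbourhood is a union of
classes. The \emph{reduced generating graph} $\overline{\Gamma}(G)$ has the
classes as its vertices, with $[x]$ joined to $[y]$ if $x$ is joined to $y$. It
is isomorphic to an induced subgraph of $\Gamma(G)$, and it has no open twins.

\begin{lemma}\label{l:cosets}
Let $x\in G$, and let $L$ be the subgroup generated by $[x]$. Then $N(x)$ is a
union of right cosets of $L$, and $L\cap N(x)=\emptyset$.
\end{lemma}

\begin{proof}
Let $z\in[x]$ and $y\in N(x)$. Then $y\in N(z)$, so
$\langle z,zy\rangle=\langle z,y\rangle=G$. Hence $zy\in N(z)=N(x)$. Thus
$N(x)$ is invariant under left multiplication by $L$. The coset $L$ contains
$1$, so it is not one of the cosets which make up $N(x)$.
\end{proof}

The next lemma rests on a standard fact about graphs (compare
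\cite[Chapter 6]{Lovasz}), whose proof we include.

\begin{lemma}\label{l:connected}
Let $L$ and $M$ be subgroups which generate a finite group $G$, neither
containing the other. Let $\Theta$ be the bipartite graph whose vertices are
the right cosets of $L$ and of $M$, with $Lg$ joined to $Mh$ if they intersect.
Then the graph obtained from $\Theta$ by deleting the two vertices $L$ and $M$
is connected.
\end{lemma}

\begin{proof}
The graph $\Theta$ is connected, since $G=\langle L,M\rangle$. Its valencies
are $|L:L\cap M|$ and $|M:L\cap M|$, which are at least $2$. Every edge has the
form $\{Lg,Mg\}$, so $G$ acts transitively on the edges by right
multiplication. It is therefore enough to find one edge $\{u,v\}$ such that
deleting $u$ and $v$ leaves a connected graph.

Take a depth-first search tree of $\Theta$, so that every edge of $\Theta$
joins a vertex to one of its ancestors. Let $v$ be a vertex of greatest depth,
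and $u$ its parent. Every child of $u$ is a leaf. It has a neighbour other than
$u$, and this must be a proper ancestor of $u$. Deleting $u$ and all its
children from the tree leaves a non-empty tree, and each child of $u$ has a
neighbour in this tree. So the edge $\{u,v\}$ has the required property.
\end{proof}

\section{Tight pairs}

We say that adjacent vertices $x$ and $y$ of $\Gamma(G)$ form a \emph{tight
pair} if
\[N(x)\setminus[y]=N(y)\setminus[x].\]
Equivalently, $[x]$ and $[y]$ are closed twins in $\overline{\Gamma}(G)$.

\begin{theorem}\label{t:pair}
For a non-cyclic $2$-generated finite group $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma(G)$ is a cograph;
\item[(b)] $G$ contains a tight pair;
\item[(c)] $G/\Phi(G)$ is $C_p\times C_p$, or is $V\rtimes C_q$ as in
Theorem~\ref{t:ln};
\item[(d)] the non-isolated vertices of $\Gamma(G)$ induce a complete
multipartite graph.
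\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (a) holds. Then $\overline{\Gamma}(G)$ is a cograph. It has an
edge, so it contains a pair of twins. These cannot be open twins, so they are
closed twins, and (b) holds.

\medskip

Now suppose that $x$ and $y$ form a tight pair. Put
\[L=\langle[x]\rangle,\qquad M=\langle[y]\rangle,\qquad D=L\cap M,\]
and let $U=G\setminus(N(x)\cup N(y))$. We have $[x]\subseteq N(y)$ and
$[x]\cap N(x)=\emptyset$, so tightness gives $N(y)\setminus N(x)=[x]$.
Similarly $N(x)\setminus N(y)=[y]$. Thus we have disjoint unions
\begin{equation}\label{e:non}
G\setminus N(x)=U\cup[x],\qquad G\setminus N(y)=U\cup[y].
\end{equation}
By Lemma~\ref{l:cosets}, $L$ misses $N(x)$ and $M$ misses $N(y)$. Hence
$D\subseteq U$, $y\notin L$ and $x\notin M$. Also
$\langle L,M\rangle=G$, so Lemma~\ref{l:connected} applies to $L$ and $M$.

We claim first that $U=D$. By Lemma~\ref{l:cosets} and (\ref{e:non}), the set
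$U\cup[x]$ is a union of right cosets of $L$. Since $[x]\subseteq L$, every
right coset of $L$ other than $L$ itself is either contained in $U$ or disjoint
from $U$. The same is true of the right cosets of $M$ other than $M$. Two
intersecting cosets must make the same choice. So, by Lemma~\ref{l:connected},
all these cosets make the same choice. The coset $Ly$ is different from $L$,
and it contains the element $y\notin U$. Therefore all these cosets are
disjoint from $U$. It follows that $U\subseteq L$ and $U\subseteq M$, proving
the claim.

Now (\ref{e:non}) gives $L\subseteq G\setminus N(x)=D\cup[x]\subseteq L$, and
similarly for $M$. So
\begin{equation}\label{e:LM}
N(x)=G\setminus L,\quad [x]=L\setminus D,\quad
N(y)=G\setminus M,\quad [y]=M\setminus D.
\end{equation}
If $z\in L\setminus D$, then $N(z)=G\setminus L$, so every proper subgroup
containing $z$ lies in $L$. Thus \emph{$L$ is the unique maximal subgroup of
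$G$ containing any given element of $L\setminus D$}. The corresponding
statement holds for $M$.

We claim next that $D$ is a normal subgroup of $G$ contained in $\Phi(G)$. If
$g\in L$ and $z\in[x]$, then $N(z^g)=N(z)^g=G\setminus L$, so $z^g\in[x]$.
Hence $L$ normalises $L\setminus[x]=D$. So does $M$, and therefore $D$ is
normal in $G$. Suppose that a maximal subgroup $K$ does not contain $D$. Then
$KD=G$, so $K$ contains an element of $xD\subseteq L\setminus D$. This forces
$K=L$, a contradiction since $D\le L$.

Use bars for images in $\bar G=G/D$. This group is not cyclic, since
$D\le\Phi(G)$. It has non-trivial maximal subgroups $\bar L$ and $\bar M$ with
trivial intersection, and each non-identity element of either lies in a unique
maximal subgroup of $\bar G$. There are two cases.
\begin{itemize}
\item Suppose that $\bar L$ and $\bar M$ are both normal. Then both have prime
index, and $\bar G=\bar L\times\bar M$. As $\bar G$ is not cyclic, it is
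$C_p\times C_p$.
\item Suppose that one of them, say $\bar L$, is not normal. Then $\bar L$ is
self-normalising, and it meets each of its other conjugates trivially. By
Frobenius' theorem, $\bar G=V\rtimes\bar L$ is a Frobenius group with kernel
$V$. If $1<L_0<\bar L$, then $VL_0$ is a proper subgroup which contains a
non-identity element of $\bar L$ but does not lie in $\bar L$; this is
impossible. So $\bar L$ has prime order $q$. Since $\bar L$ is maximal, it
normalises no non-trivial proper subgroup of $V$. But $q$ does not divide
$|V|$, so $\bar L$ normalises a Sylow $p$-subgroup of $V$, for any prime $p$
dividing $|V|$. Hence $V$ is a $p$-group with no non-trivial proper
characteristic subgroup. So $V$ is elementary abelian, and $\bar L$ acts on it
faithfully and irreducibly.
\end{itemize}
In both cases $\Phi(\bar G)\le\bar L\cap\bar M=1$, so $D=\Phi(G)$. Thus (c)
holds.

\medskip

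Suppose that (c) holds. The maximal subgroups of $C_p\times C_p$ are its
subgroups of order $p$, and those of $V\rtimes C_q$ are $V$ and the subgroups
of order $q$. In either case each non-identity element lies in exactly one
maximal subgroup. Two elements generate $G$ if and only if their images
generate $G/\Phi(G)$. So the elements of $\Phi(G)$ are isolated, and the others
induce a complete multipartite graph whose parts are the sets
$K\setminus\Phi(G)$ with $K$ maximal. Thus (d) holds.

Finally, a complete multipartite graph has no induced $P_4$, so (d) implies
(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:pair}, we may suppose that $G$ is cyclic. For $x\in G$, let
$S(x)$ be the set of primes dividing $|G:\langle x\rangle|$. Every set of prime
divisors of $|G|$ occurs as some $S(x)$, and distinct elements $x$ and $y$ are
joined if and only if $S(x)\cap S(y)=\emptyset$.

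If $|G|$ has three distinct prime divisors $p,q,r$, then elements with the sets
$\{p,q\}$, $\{r\}$, $\{p\}$, $\{q,r\}$ form an induced path. Otherwise, the
generators of $G$ are joined to all other vertices, and the remaining vertices
induce a graph whose edges (if any) form a complete bipartite graph. So
$\Gamma(G)$ is a cograph.
\end{proof}

\emph{Twin reduction} is the process of identifying open or closed twins until
none remain. The resulting graph is the \emph{cokernel} \cite{Cameron}. For an
arbitrary graph the two kinds of identification may have to alternate many
times. Theorem~\ref{t:pair} shows that this does not happen for generating
graphs.

\begin{corollary}
Let $G$ be a non-cyclic $2$-generated group which does not satisfy
condition~(c) of Theorem~\ref{t:pair}. Then $\overline{\Gamma}(G)$ has no twins
of either kind, and so it is the cokernel of $\Gamma(G)$.
\end{corollary}

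\begin{remark}
Finiteness cannot be dropped. In a Tarski monster, two non-identity elements
generate the group unless they lie in the same subgroup of prime order. So this
infinite simple group satisfies (d).
\end{remark}

\section{Examples}

We first apply Theorem~\ref{t:main} to some familiar groups.

\begin{example}
Let $G$ and $H$ be non-trivial groups such that $G\times H$ is $2$-generated.
The Frattini quotient of $G\times H$ is $G/\Phi(G)\times H/\Phi(H)$, and a
Frobenius group is not a direct product of non-trivial groups. So
$\Gamma(G\times H)$ is a cograph if and only if $G$ and $H$ are both cyclic of
prime power order.
\end{example}

\begin{example}\label{ex:A5}
The graph $\Gamma(S_n)$ is a cograph only for $n\le3$, and $\Gamma(A_n)$ only
for $n\le4$. In $A_5$, two $3$-cycles generate the group if and only if they
have no common fixed point. So five $3$-cycles whose fixed point sets are
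$\{i,i+1\}$, for $i\in\mathbb{Z}/5\mathbb{Z}$, induce a $5$-cycle. This is the
model for the construction in Section~\ref{s:simple}.
\end{example}

\subsection{Remarks on other graphs}

Let $\mathcal{F}$ be a class of groups closed under isomorphism. The
\emph{$\mathcal{F}$-graph} of $G$ joins distinct elements $x$ and $y$ if
$\langle x,y\rangle\in\mathcal{F}$. The $\mathcal{F}$-graph of a subgroup is an
induced subgraph of that of $G$, so here we can pass to a minimal subgroup just
as in \cite{cmm}.

\begin{theorem}
Suppose that $\mathcal{F}$ contains every finite group whose derived subgroup
is nilpotent. Then the $\mathcal{F}$-graph of a finite group is a cograph if
and only if it is complete.
\end{theorem}

\begin{proof}
Suppose that the $\mathcal{F}$-graph of $G$ is a cograph but is not complete.
Let $H$ be a $2$-generated subgroup of least order with $H\notin\mathcal{F}$.
The $\mathcal{F}$-graph of $H$ is the complement of $\Gamma(H)$, so $\Gamma(H)$
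is a cograph. By Theorem~\ref{t:main}, $H'\Phi(H)/\Phi(H)$ is abelian. A normal
subgroup which is nilpotent modulo the Frattini subgroup is nilpotent, so $H'$
is nilpotent. Then $H\in\mathcal{F}$, a contradiction. The converse is clear.
\end{proof}

This applies to the class of $p$-solvable groups, and to the class of solvable
groups of Fitting height at most $h$, for any $h\ge2$. It also applies to the
class of solvable groups, whose graph is studied in \cite{bln}.

\section{Finite simple groups}\label{s:simple}

In this section $G$ is a non-abelian simple group, and we prove
Theorem~\ref{t:simple}. Let $\epsilon(G)$ be the proportion of pairs in
$G\times G$ which do not generate $G$, and let $m(G)$ be the least index of a
proper subgroup. Liebeck and Shalev \cite{ls} proved that there is an absolute
constant $c$ such that
\begin{equation}\label{e:ls}
\epsilon(G)\le c/m(G).
\end{equation}
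Since $|G|\le m(G)!$, it follows that $\epsilon(G)\to0$ as $|G|\to\infty$.

Let $G$ act transitively on a set $\Omega$ with $|\Omega|>1$, and write
$\fix(g)$ for the number of fixed points of $g$. A \emph{labelling} of a graph
$\Delta$ assigns to each vertex $v$ a finite set $A_v$, so that distinct
vertices $u$ and $v$ are joined if and only if $A_u\cap A_v=\emptyset$. Given a
labelling, choose points $\omega_a\in\Omega$ uniformly and independently, one
for each $a\in\bigcup_vA_v$. Then, independently for each vertex $v$, choose
$y_v$ uniformly from the subgroup fixing all the points $\omega_a$ with
$a\in A_v$.

\begin{lemma}\label{l:random}
\begin{enumerate}
\item If $u$ and $v$ are not joined, then $\langle y_u,y_v\rangle\ne G$.
\item If $u$ and $v$ are joined, then $y_u$ and $y_v$ are independent.
\item For each $g\in G$, we have $\Pr(y_v=g)\le\fix(g)^{|A_v|}/|G|$.
\end{enumerate}
\end{lemma}

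\begin{proof}
Distinct vertices which are not joined share a label $a$, and then $y_u$ and
$y_v$ both fix $\omega_a$. If $u$ and $v$ are joined, then $y_u$ and $y_v$
depend on disjoint sets of random choices.

For the last part, let $d=|A_v|$. The element $g$ fixes $\fix(g)^d$ of the
$d$-tuples of points. Each of these is chosen with probability $|\Omega|^{-d}$,
and has a stabiliser of order at least $|G|/|\Omega|^d$.
\end{proof}

We say that the construction \emph{succeeds} if $\langle y_u,y_v\rangle=G$ for
every edge $\{u,v\}$ of $\Delta$. In that case the map $v\mapsto y_v$ preserves
both adjacency and non-adjacency. Hence any set of vertices with pairwise
distinct neighbourhoods in $\Delta$ is mapped bijectively onto an induced
subgraph of $\Gamma(G)$.

\subsection{Alternating groups and classical groups of large rank}

Let $r_j$ be the number of orbits of $G$ on $\Omega^j$. This is a
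non-decreasing function of $j$, and it equals the average of $\fix(g)^j$ over
$G$.

\begin{lemma}\label{l:moment}
If $4k^2r_{4k}\sqrt{\epsilon(G)}<1$, then every graph on $k$ vertices is an
induced subgraph of $\Gamma(G)$.
\end{lemma}

\begin{proof}
Form $\Delta$ from the given graph by attaching a new pendant vertex to each
vertex. The original vertices then have distinct neighbourhoods. Label each
vertex $v$ of $\Delta$ with the set of non-edges containing $v$, so that
$|A_v|\le2k$.

Let $\{u,v\}$ be an edge, and let $B$ be the set of non-generating pairs in
$G\times G$. By Lemma~\ref{l:random} and the Cauchy--Schwarz inequality,
\begin{align*}
\Pr(\langle y_u,y_v\rangle\ne G)
&\le\frac1{|G|^2}\sum_{(g,h)\in B}\fix(g)^{|A_u|}\fix(h)^{|A_v|}\\
&\le\bigl(\epsilon(G)\,r_{2|A_u|}\,r_{2|A_v|}\bigr)^{1/2}
\le r_{4k}\sqrt{\epsilon(G)}.
\end{align*}
There are fewer than $4k^2$ edges, so the construction succeeds with positive
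probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}(1)]
Let $G=A_n$, in its natural action. Then $m(G)=n$, and $r_j\le j^j$ for
$j\le n-2$, since $G$ is $(n-2)$-transitive. So, by (\ref{e:ls}),
Lemma~\ref{l:moment} applies when $n$ is large.

Now let $G$ be a classical group over $\mathrm{GF}(q)$, whose natural module
has dimension $n\ge10$ over a field $E$ of order $Q\in\{q,q^2\}$. (Orthogonal
groups of odd dimension in characteristic $2$ are treated as symplectic
groups.) Let $\Omega$ be an orbit of $G$ on $1$-dimensional subspaces.

By Witt's lemma, the orbit of a $j$-tuple of vectors under the full isometry
group (the general linear group, in the linear case) is determined by the
following data:
\begin{itemize}
\item the linear relations among the vectors, which form a subspace of $E^j$;
\item their Gram matrix, if there is a form;
\item the values of the quadratic form on them, in the orthogonal case.
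\end{itemize}
There are at most $Q^{j^2}$, $Q^{j^2}$ and $Q^j$ possibilities respectively.
The quasisimple matrix group corresponding to $G$ has index at most $Q^2$ in
the isometry group. So
\[r_j\le Q^{2j^2+j+2}\le q^{10j^2}\qquad(j\ge1).\]
Also $m(G)\ge q^{n/2}$, by \cite[Table 5.2.A]{kl}. Hence
\[4k^2r_{4k}\sqrt{\epsilon(G)}\le4k^2\sqrt{c}\;q^{160k^2-n/4}.\]
This is less than $1$ when $n\ge Ck^2$, for a suitable absolute constant $C$.
\end{proof}

\subsection{Groups of Lie type of bounded rank}

Let $G=H^F/Z(H^F)$, where $H$ is a simply connected simple algebraic group and
$F$ is a Steinberg endomorphism. We use standard facts from
\cite[Chapters 1--3]{Carter}. Let $T$ be an $F$-stable maximal torus in an
$F$-stable Borel subgroup $B$, with character group $X$, root system $\Sigma$
and Weyl group $W$. Then $F$ acts on $X\otimes\mathbb{R}$ as $q$ times an
isometry, for a real number $q>1$. (For the Suzuki and Ree groups, $q^2$ is the
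order of the field.) When $\Sigma$ is fixed, $q\to\infty$ as $|G|\to\infty$.

We take $\Omega$ to be the set of left cosets of $B^F$ in $H^F$. The centre
acts trivially, so $G$ acts on $\Omega$.

\begin{lemma}\label{l:borel}
Fix $\Sigma$. Choose two points of $\Omega$ uniformly and independently, and
then choose $y$ uniformly from the subgroup of $G$ fixing both. Then
$\Pr(\fix(y)>|W|)\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, each point of $\Omega$ can be written uniquely as
$u\dot wB^F$, with $w\in W^F$ and $u\in U_w^F$. Here $U_w$ is a product of root
subgroups normalised by $T$, and $|U_w^F|=q^{\ell(w)}$, where $\ell$ is the
length function of $W$. The cell of the longest element $w_0$ therefore
contains a proportion at least $1-|W|/q$ of the points. So, with at least this
probability, our pair of points lies in the orbit of $(B^F,\dot w_0B^F)$. The
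stabiliser of that pair in $H^F$ is $T^F$. It thus suffices to prove the
assertion for a uniformly chosen element $t\in T^F$.

The element $t$ fixes $u\dot wB^F$ if and only if it commutes with $u$. If
$\alpha(t)\ne1$ for every root $\alpha$, this forces $u=1$, and then
$\fix(t)=|W^F|\le|W|$.

It remains to show that few elements of $T^F$ lie in the kernel of a given root
$\alpha$. Let $s$ be the order of the restriction of $\alpha$ to $T^F$, which
is also the index of its kernel. The characters in $X$ which are trivial on
$T^F$ are those in $(F-1)X$. So $s\alpha=(F-1)\lambda$ for some non-zero
$\lambda\in X$, and hence
\[s\|\alpha\|\ge\|F\lambda\|-\|\lambda\|=(q-1)\|\lambda\|.\]
Since $X$ is a lattice, we have $\|\lambda\|\ge\delta\|\alpha\|$ for some
$\delta>0$ depending only on $\Sigma$. Thus $s\ge\delta(q-1)$. So the
probability that some root is trivial on $t$ is at most
$|\Sigma|/(\delta(q-1))$.
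\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}(2)]
By part (1), the conclusion holds for alternating groups of large degree and
for classical groups of large dimension. By the classification, apart from
finitely many groups, the remaining simple groups are of Lie type, with one of
finitely many root systems. So we may fix $\Sigma$ and let $q\to\infty$.

Form $\Lambda^+$ from $\Lambda$ by attaching a new pendant edge at each vertex,
and let $\Delta$ be the complement of the line graph of $\Lambda^+$. Distinct
edges $e$ and $f$ of $\Lambda$ have distinct neighbourhoods in $\Delta$, since
the pendant edge at a vertex of $e\setminus f$ meets $e$ but not $f$. Label
each edge of $\Lambda^+$ with the set of its two ends.

Let $e$ and $f$ be joined in $\Delta$. By Lemma~\ref{l:borel}, the probability
that $y_e$ or $y_f$ has more than $|W|$ fixed points tends to $0$. By
Lemma~\ref{l:random}, the probability that both have at most $|W|$ fixed points
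and that they fail to generate $G$ is at most $|W|^4\epsilon(G)$, which also
tends to $0$. Since $\Delta$ is fixed, the construction succeeds with
probability tending to $1$.

Finally, the $5$-cycle is isomorphic both to its line graph and to its
complement. So the last assertion of Theorem~\ref{t:simple} follows on taking
$\Lambda$ to be the $5$-cycle.
\end{proof}

\end{document}
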